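\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\newcommand\norm[1]{\left\Vert #1 \right\Vert}
\newcommand\ip[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{W_2^{2,1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Fr\'echet Differentiability in Parabolic Free Boundary Problems]{A Short Proof of Fr\'echet Differentiability in the Optimal Control of Parabolic Free Boundary Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the optimal control form of the inverse Stefan problem in which the source, the boundary flux and the free boundary are all controls. We give a short proof of the theorem of Abdulla and Goldfarb on the Fr\'echet differential of the cost functional. The perturbed temperature is extended across its free boundary and inserted into Green's formula on the unperturbed domain. The resulting identity has one remainder, and it yields both the differential and the Lipschitz bound which disposes of the quadratic terms. No regularity of the temperature beyond $W_2^{2,1}$ is used. The theorem is thereby obtained under weaker assumptions on the data and without compatibility conditions.
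\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

\subsection{Inverse Stefan Problem}
In the one-phase Stefan problem, a temperature $u$ and a free boundary $s$ satisfy
\begin{gather}
Lu:=(au_x)_x+bu_x+cu-u_t=f\quad\text{in }\Omega,\label{pde}\\
u(x,0)=\phi(x),\quad 0\le x\le s(0)=s_0,\label{init}\\
a(0,t)u_x(0,t)=g(t),\quad 0<t<T,\label{left}\\
a(s(t),t)u_x(s(t),t)+\gamma(s(t),t)s'(t)=\chi(s(t),t),\quad 0<t<T,\label{stefan}\\
u(s(t),t)=\mu(t),\quad 0<t<T,\label{phase}
\end{gather}
where $\Omega=\{(x,t):0<x<s(t),\ 0<t<T\}$. In the inverse problem the source $f$ and the flux $g$ are unknown as well, and one is given the measurements
\begin{equation}\label{final}
u(x,T)=w(x),\qquad s(T)=s_*.
\end{equation}

The history of such problems is surveyed in~\cite{goldman}. Abdulla~\cite{A1,A2} proposed to treat $s$ as a control, so that the state solves a linear problem in a known domain and the remaining conditions enter a least squares functional. Abdulla and Goldfarb~\cite[thm.~2]{AG} obtained the Fr\'echet differential of this functional. Their result was extended to the control of coefficients in~\cite{ACG} and to state constraints in~\cite{ACEG}, and was used for computations in~\cite{ABH}. Pillow~\cite{pillow} considered the alternative of transforming the whole control problem to a fixed rectangle. Shape derivatives for the heat equation with a Dirichlet condition on a smooth moving boundary are computed in~\cite{BHT}.

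The argument of~\cite{AG} uses Solonnikov's estimates of fractional order to place the state in the Besov space $B_{2,x,t}^{5/2+2\alpha,5/4+\alpha}$. It then requires continuity of the state in that norm with respect to the control. Finally, it compares two states on the intersection of their domains, which leaves twenty-two remainder terms.

Our goal is a proof which needs none of these three steps. We extend the perturbed state to a fixed rectangle and apply Green's formula once. All that we need to know about the perturbed states is that they are bounded in $\W$, which follows from an energy inequality. The integral over the strip between the two boundaries is linearized by weak convergence. Since Green's formula holds for all square integrable adjoint data, the uniform boundedness principle then shows that the quadratic terms are negligible.

The adjoint problem and the formula for the differential are those of~\cite{AG}, where the substitution $y=x/s(t)$ is also used. Comparing states at fixed points of space, and using the equation to trade a second normal derivative for tangential ones, are classical in shape optimization~\cite{simon,SZ}. Reflection across the free boundary is used for discrete states in~\cite{A2}. That a Lipschitz bound for the state can replace its derivative is the principle of Ito, Kunisch and Peichl~\cite{IKP}; see~\cite{LS} for a related method. Our contribution is the identity~\eqref{identity} and its use to obtain the differential and the Lipschitz bound together.

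The results are stated in Section~\ref{sec:results}, and Section~\ref{sec:heuristic} motivates the formula. Section~\ref{sec:prelim} lists the textbook facts on which we rely and proves the lemmas. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:examples} shows by examples why the adjoint state and one trace must be understood in a weak sense, even under the assumptions of~\cite{AG}. Section~\ref{sec:conclusions} concludes.

\subsection{Notation}
Fix $0<\ell_0\le\ell$, and put $D=[0,\ell]\times[0,T]$ and $Q_T=(0,1)\times(0,T)$.
\begin{itemize}
\item $B_2^r$ is the Sobolev--Slobodeckij space of order $r$, equal to $W_2^r$ for integer $r$. For $0<r<1$ its squared seminorm is $\iint|\eta(t)-\eta(\tau)|^2|t-\tau|^{-1-2r}\,dt\,d\tau$. If no interval is named, it is $(0,T)$.
\item $B_2^{-1/4}$ is the dual of $B_2^{1/4}$. The pairing $\ip{\cdot}{\cdot}$ extends the inner product of $L_2$. Weak convergence is written $\wto$.
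\item $B_{2,x,t}^{r_1,r_2}(D)=L_2(0,T;B_2^{r_1}(0,\ell))\cap B_2^{r_2}(0,T;L_2(0,\ell))$, and likewise on other rectangles. The space $\W$ consists of the functions with $u,u_x,u_{xx},u_t\in L_2$.
\item $X=L_2(0,T;C[0,\ell])$. The space $L_2(0,T;W_2^1(0,\ell))$ is continuously embedded in $X$.
\item A \emph{curve} is a function $\sigma\in C^1[0,T]$ with $\ell_0/2\le\sigma\le\ell$. We write $G|_\sigma(t)=G(\sigma(t),t)$ and $G|_0(t)=G(0,t)$.
\item Given the boundary $s$, we write $\widetilde G(y,t)=G(ys(t),t)$ for $(y,t)\in Q_T$.
\end{itemize}

\subsection{Optimal Control Problem}
Let $\alpha,R>0$ and $\beta_0,\beta_1,\beta_2\ge0$. Give the space
\[
H=B_{2,x,t}^{1,1/4+\alpha}(D)\times B_2^{1/2+\alpha}\times W_2^2
\]
the maximum of the three norms. The problem is to minimize
\[
\J(v)=\beta_0\int_0^{s(T)}|u(x,T)-w(x)|^2\,dx+\beta_1\int_0^T|u(s(t),t)-\mu(t)|^2\,dt+\beta_2|s(T)-s_*|^2
\]
over the closed convex set
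\begin{align*}
V_R=\big\{v=(f,g,s)\in H:\ &\norm{v}_H\le R,\ \ \ell_0\le s\le\ell,\ \ s(0)=s_0,\\
&s'(0)=0,\ \ g(0)=g_0\big\},
\end{align*}
which we assume to be nonempty. In~\cite{AG} one takes $g_0=a(0,0)\phi'(0)$; the last two constraints play no role below. The state $u=u(x,t;v)$ is the function in $\W(\Omega)$ which satisfies \eqref{pde}--\eqref{stefan} almost everywhere (Lemma~\ref{lem:state}).

\subsection{Statement of Main Results}\label{sec:results}
We assume that, for some $\kappa\in(1/4,1/2]$,
\begin{gather}
a\ge a_0>0,\quad a,a_x,b,c\in C(D),\quad |a(x,t)-a(x,\tau)|\le C|t-\tau|^\kappa,\label{H1}\\
\phi\in W_2^1(0,s_0),\quad w\in C[0,\ell],\quad \mu\in L_2(0,T),\label{H2}\\
\chi,\gamma\in B_{2,x,t}^{1,1/2}(D),\quad \chi_x,\gamma_x\in X.\label{H3}
\end{gather}
The assumptions of~\cite{AG} are $a\ge a_0$, a compatibility condition at $(s_0,0)$, and, for some $\alpha^*>\alpha$,
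\begin{gather*}
a,a_x,b,c\in C_{x,t}^{1/2+\alpha^*,1/4+\alpha^*}(D),\qquad \chi,\gamma\in B_{2,x,t}^{3/2+2\alpha^*,3/4+\alpha^*}(D),\\
\phi\in B_2^{3/2+2\alpha}(0,s_0),\qquad w\in B_2^{3/2+2\alpha}(0,\ell),\qquad \mu\in B_2^{1/4}.
\end{gather*}
They imply \eqref{H1}--\eqref{H3}, because $B_2^r(0,\ell)\subset C[0,\ell]$ for $r>1/2$.

\begin{defn}\label{def:adjoint}
Let $v\in V_R$ and $(p,q)\in Y:=L_2(0,s(T))\times L_2(0,T)$. A function $\psi$ with $\psi,\psi_x\in L_2(\Omega)$ solves the adjoint problem
\begin{equation}\label{adjoint}
\begin{gathered}
(a\psi_x)_x-(b\psi)_x+c\psi+\psi_t=0\ \text{ in }\Omega,\qquad \psi(\cdot,T)=p,\\
(a\psi_x-b\psi)|_0=0,\qquad \big(a\psi_x-(b+s')\psi\big)\big|_s=q
\end{gathered}
\end{equation}
if Green's formula
\begin{equation}\label{green}
\int_0^{s(T)}p\,z(x,T)\,dx+\int_0^Tq\,z|_s\,dt
=-\int_\Omega\psi\,Lz\,dx\,dt+\int_0^T\big[\psi\,az_x\big]_{x=0}^{x=s(t)}\,dt
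\end{equation}
holds for every $z\in\W(\Omega)$ with $z(\cdot,0)=0$.
\end{defn}

There is exactly one solution, and $\psi|_s\in B_2^{1/4}$ (Lemma~\ref{lem:adjoint}). A solution of~\eqref{adjoint} in $\W(\Omega)$, as considered in~\cite{AG}, satisfies~\eqref{green} by integration by parts, and so is the same function.

\begin{thm}[Existence of an Optimal Control]\label{thm:existence}
The functional $\J$ attains its minimum on $V_R$.
\end{thm}

\begin{thm}[Fr\'echet Differentiability]\label{thm:main}
Let $v\in V_R$, let $u$ be its state, and let $\psi$ solve the adjoint problem with
\begin{equation}\label{pq}
p=2\beta_0\big(u(\cdot,T)-w\big),\qquad q=2\beta_1\big(u|_s-\mu\big).
\end{equation}
Then $(au_x)_x$ has a trace in $B_2^{-1/4}$ on $x=s(t)$, the formula
\begin{equation}\label{gradient}
\begin{aligned}
d\J(v)\,\delta v={}&-\int_\Omega\psi\,\delta f\,dx\,dt-\int_0^T\psi(0,t)\,\delta g\,dt-\int_0^T[\gamma\psi]_{x=s(t)}\,\delta s'\,dt\\
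&+\int_0^T\Big[2\beta_1(u-\mu)u_x+\psi\big(\chi_x-\gamma_xs'-(au_x)_x\big)\Big]_{x=s(t)}\delta s\,dt\\
&+\Big(\beta_0|u(s(T),T)-w(s(T))|^2+2\beta_2(s(T)-s_*)\Big)\delta s(T)
\end{aligned}
\end{equation}
defines a bounded linear functional of $\delta v=(\delta f,\delta g,\delta s)\in H$, and
\begin{equation}\label{frechet}
\J(v+\delta v)-\J(v)=d\J(v)\,\delta v+o(\norm{\delta v}_H)\quad\text{as }\delta v\to0,\ v+\delta v\in V_R.
\end{equation}
\end{thm}

The trace in the theorem is the limit from the interior: it is the weak limit in $B_2^{-1/4}$ of the functions $(au_x)_x|_{ys}$ as $y\uparrow1$ outside a null set. Its integral against $\psi|_s\,\delta s\in B_2^{1/4}$ is the pairing $\ip{\cdot}{\cdot}$. If $\widetilde u\in B_{2,x,t}^{5/2+2\alpha,5/4+\alpha}(Q_T)$, which is the setting of~\cite{AG}, then $\widetilde u_{yy}\in L_2(0,T;C[0,1])$. In that case the limit exists in $L_2$, it is the trace used in~\cite{AG}, and the pairing is the Lebesgue integral.

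\begin{cor}[Optimality Condition]\label{cor}
If $\bar v$ minimizes $\J$ on $V_R$, then $d\J(\bar v)(v-\bar v)\ge0$ for all $v\in V_R$.
\end{cor}

\section{Heuristic Derivation of the Fr\'echet Differential}\label{sec:heuristic}
This section is not used in the proofs. Let $\dot u$ be the first order change of $u$ at a fixed point $(x,t)$. Formal differentiation of \eqref{pde}--\eqref{stefan} gives $L\dot u=\delta f$, $\dot u(\cdot,0)=0$, and
\[
(a\dot u_x)|_0=\delta g,\qquad (a\dot u_x)|_s=\big(\chi_x-\gamma_xs'-(au_x)_x\big)\big|_s\,\delta s-\gamma|_s\,\delta s'.
\]
Taking $z=\dot u$ in~\eqref{green} produces the terms of~\eqref{gradient} which contain $\psi$. The other terms come from the explicit occurrences of $s$ in $\J$. The proof repeats this computation with a true difference of states in place of $\dot u$. The delicate quantity is $(au_x)_x|_s$. By~\eqref{pde} it differs by terms of lower order from the derivative of $u|_s\in B_2^{3/4}$, which is why it lies in $B_2^{-1/4}$.

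\section{Preliminary Results}\label{sec:prelim}

\subsection{Existence and Uniqueness of Solutions and Energy Estimates}
We quote two classical results.
\begin{itemize}
\item[(F1)] \emph{The heat equation} \cite[ch.~4, \S4]{LM}, \cite[ch.~IV, \S9]{LSU}. The map
\[
z\mapsto\big(z_{yy}-z_t,\ z(\cdot,0),\ z_y(0,\cdot),\ z_y(1,\cdot)\big)
\]
is an isomorphism of $\W(Q_T)$ onto $L_2(Q_T)\times W_2^1(0,1)\times B_2^{1/4}\times B_2^{1/4}$.
\item[(F2)] \emph{Lions' theorem} \cite[ch.~3, \S4]{LM}, with time reversed. Let $V=W_2^1(0,1)\subset L_2(0,1)\subset V'$. Let $e(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $V$, measurable in $t$, with $e(t;\xi,\xi)\ge\nu\norm{\xi}_V^2-C\norm{\xi}_{L_2}^2$ for some $\nu>0$. For $F\in L_2(0,T;V')$ there is $\zeta\in L_2(0,T;V)\cap W_2^1(0,T;V')$, with any prescribed value $\zeta(\cdot,T)\in L_2(0,1)$, such that
\[
-\zeta_t+e(t;\cdot,\zeta)=F\quad\text{in }V'\text{ for a.e. }t.
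\]
Integration by parts in $t$ is valid in this class, and the class is contained in $B_{2,x,t}^{1,1/2}(Q_T)$ \cite[ch.~1, \S\S2--4]{LM}.
\end{itemize}

\begin{lem}\label{lem:energy}
Let $A_0,A_1,A_2$ be measurable on $Q_T$, with $|A_j|\le N$ and $A_2\ge\nu>0$. Then \textup{(F1)} remains true if $z_{yy}$ is replaced by $A_2z_{yy}+A_1z_y+A_0z$. The norm of the inverse map is bounded in terms of $\nu$, $N$ and $T$.
\end{lem}
\begin{proof}
By subtracting a solution of the heat equation we reduce to zero initial and boundary data. Multiply $A_2z_{yy}+A_1z_y+A_0z-z_t=F$ by $z_{yy}-z$ and integrate in $y$, integrating by parts only in the term $z_tz_{yy}$. Cauchy's inequality gives
\[
\frac{d}{dt}\norm{z}_V^2+\nu\norm{z_{yy}}_{L_2(0,1)}^2\le C\big(\norm{z}_V^2+\norm{F}_{L_2(0,1)}^2\big).
\]
By Gronwall's lemma and the equation, $\norm{z}_{\W(Q_T)}\le C\norm{F}_{L_2(Q_T)}$. This estimate is uniform along the segment joining our operator to the heat operator. Solvability follows by the method of continuity \cite[thm.~5.2]{GT}.
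\end{proof}

\subsection{Traces and Embeddings}
We use the following standard properties of the spaces.
\begin{itemize}
\item[(F3)] On a rectangle, restriction to a side $x=\mathrm{const}$ is bounded from $B_{2,x,t}^{1,1/2}$ to $B_2^{1/4}$ and from $\W$ to $B_2^{3/4}$ \cite[ch.~4, thm.~2.1]{LM}.
\item[(F4)] The operator $d/dt:B_2^{3/4}\to B_2^{-1/4}$ is bounded \cite[ch.~1, \S\S11--12]{LM}.
\item[(F5)] The embeddings $\W(D)\subset C(D)$ and $W_2^2\subset C^1[0,T]$ are compact, since $\W(D)$ is embedded in a H\"older space \cite[lem.~II.3.3]{LSU} and $W_2^2\subset C^{3/2}[0,T]$.
\item[(F6)] $\norm{m\eta}_{B_2^{1/4}}\le C\norm{m}_{C^\kappa[0,T]}\norm{\eta}_{B_2^{1/4}}$. This is read off from the seminorm, as $|t-\tau|^{2\kappa-3/2}$ is integrable.
\end{itemize}
For $U\in\W(D)$ and a curve $\sigma$, define the distribution
\begin{equation}\label{Ut}
U_t|_\sigma:=(U|_\sigma)'-\sigma'\,U_x|_\sigma.
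\end{equation}
For smooth $U$ it is the restriction of $U_t$, by the chain rule.

\begin{lem}\label{lem:trace}
\textup{(i)} The maps
\[
G\mapsto G|_\sigma\in B_2^{1/4},\qquad U\mapsto U|_\sigma\in B_2^{3/4},\qquad U\mapsto U_t|_\sigma\in B_2^{-1/4},
\]
where $G\in B_{2,x,t}^{1,1/2}(D)$ and $U\in\W(D)$, are bounded, uniformly over curves $\sigma$ in a bounded subset of $C^1[0,T]$.

\textup{(ii)} Let the curves $\sigma_n$ tend to $\sigma$ in $C^1[0,T]$. If $G_n\to G$ in $X$, then $G_n|_{\sigma_n}\to G|_\sigma$ in $L_2$. If $U_n\wto U$ in $\W(D)$, then
\[
U_n\to U\text{ in }C(D),\qquad U_{nx}\to U_x\text{ in }X,\qquad U_{nt}|_{\sigma_n}\wto U_t|_\sigma\text{ in }B_2^{-1/4}.
\]
\end{lem}
\begin{proof}
(i) Put $G^\sigma(x,t)=G(\sigma(t)-x,t)$ for $0<x<\ell_0/2$. The map $G\mapsto G^\sigma$ is bounded in $\W$ by the chain rule. It is bounded in $B_{2,x,t}^{1,1/2}$ because, with $L_2$ norms in $x$,
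\[
\norm{G^\sigma(\cdot,t)-G^\sigma(\cdot,\tau)}\le|\sigma(t)-\sigma(\tau)|\norm{G_x(\cdot,t)}+\norm{G(\cdot,t)-G(\cdot,\tau)}.
\]
Now (F3) gives the first two claims. The third follows from (F4) and $U_x\in X$.

(ii) We have $\norm{G_n|_{\sigma_n}-G|_{\sigma_n}}_{L_2}\le\norm{G_n-G}_X$, and $G|_{\sigma_n}\to G|_\sigma$ in $L_2$ by dominated convergence. Next, $U_n\to U$ uniformly by (F5). The elementary inequality
\[
\norm{z_x}_{C[0,\ell]}\le\eps^{1/2}\norm{z_{xx}}_{L_2(0,\ell)}+2\eps^{-1}\norm{z}_{C[0,\ell]},\qquad 0<\eps\le\ell,
\]
applied to $U_n-U$, gives $U_{nx}\to U_x$ in $X$. Finally, $U_n|_{\sigma_n}$ is bounded in $B_2^{3/4}$ and tends to $U|_\sigma$ uniformly, hence weakly in $B_2^{3/4}$. By (F4) we may pass to the limit in~\eqref{Ut}.
\end{proof}

Integrals $\int_s^{s_n}dx$ below are taken at fixed $t$ and are oriented, so $s_n-s$ may change sign.

\begin{lem}\label{lem:strip}
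Let $s$ and $s_n=s+\eps_nh_n$ be curves, where $0<\eps_n\to0$ and $h_n\to h$ in $C^1[0,T]$. If $G_n\to G$ in $X$ and $U_n\wto U$ in $\W(D)$, then
\[
\frac1{\eps_n}\int_s^{s_n}G_n\,dx\to h\,G|_s\ \text{ in }L_2,\qquad
\frac1{\eps_n}\int_s^{s_n}U_{nt}\,dx\wto h\,U_t|_s\ \text{ in }B_2^{-1/4}.
\]
\end{lem}
\begin{proof}
Let $\sigma_{n,\theta}=s+\theta\eps_nh_n$ and $\eta\in B_2^{1/4}$. The substitution $x=\sigma_{n,\theta}(t)$ gives
\[
\frac1{\eps_n}\int_s^{s_n}G_n\,dx=\int_0^1h_n\,G_n|_{\sigma_{n,\theta}}\,d\theta,\qquad
\ip{\frac1{\eps_n}\int_s^{s_n}U_{nt}\,dx}{\eta}=\int_0^1\ip{U_{nt}|_{\sigma_{n,\theta}}}{h_n\eta}d\theta.
\]
The second formula is clear for smooth $U_n$, and extends to $\W(D)$ by density and Lemma~\ref{lem:trace}(i). By (F6), $h_n\eta\to h\eta$ in $B_2^{1/4}$. By Lemma~\ref{lem:trace} the integrands, the first regarded as an element of $L_2$, are bounded uniformly in $n$ and $\theta$ and converge for each $\theta$ to $h\,G|_s$ and $\ip{U_t|_s}{h\eta}$. Dominated convergence in $\theta$ ends the proof.
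\end{proof}

\subsection{Consequences of Energy Estimates and Embeddings}

\begin{lem}\label{lem:state}
Each $v\in V_R$ has a unique state $u\in\W(\Omega)$. It has an extension $U^v\in\W(D)$ whose norm is bounded independently of $v$. If $v_n\in V_R$ and $v_n\wto v$ in $H$, then a subsequence of $U^{v_n}$ converges weakly in $\W(D)$ to some extension $U$ of $u$.
\end{lem}
\begin{proof}
By the chain rule, $u\in\W(\Omega)$ solves \eqref{pde}--\eqref{stefan} if and only if $\widetilde u\in\W(Q_T)$ solves
\begin{gather*}
s^{-2}\,\widetilde a\,\widetilde u_{yy}+s^{-1}\big(\widetilde{a_x}+\widetilde b+ys'\big)\widetilde u_y+\widetilde c\,\widetilde u-\widetilde u_t=\widetilde f,\\
\widetilde u(y,0)=\phi(ys_0),\qquad \widetilde u_y(0,\cdot)=\frac{sg}{a|_0},\qquad \widetilde u_y(1,\cdot)=\frac{s\,(\chi|_s-s'\gamma|_s)}{a|_s}.
\end{gather*}
The functions $s$, $s'$, $1/a|_0$ and $1/a|_s$ are bounded in $C^\kappa[0,T]$, uniformly on $V_R$. By Lemma~\ref{lem:trace}(i) and (F6), the boundary data are therefore bounded in $B_2^{1/4}$. Lemma~\ref{lem:energy} gives a unique $\widetilde u$ and a uniform bound for it. Continue $\widetilde u$ to $y>1$ as $3\widetilde u(2-y,t)-2\widetilde u(3-2y,t)$, multiplied by a fixed smooth function of $y$ which equals $1$ near $y=1$ and vanishes for $y\ge4/3$. The values and the first $y$-derivatives match at $y=1$, so $U^v(x,t)=\widetilde u(x/s(t),t)$ is the required extension.

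If $v_n\wto v$, then $s_n\to s$ in $C^1[0,T]$ by (F5). Choose a subsequence with $U^{v_n}\wto U$. On any compact subset of $\Omega$ we have $LU^{v_n}=f_n$ for large $n$, so $LU=f$ in $\Omega$. Conditions \eqref{init}--\eqref{stefan} pass to the limit by Lemma~\ref{lem:trace}(ii). By uniqueness, $U=u$ in $\Omega$.
\end{proof}

\begin{lem}\label{lem:adjoint}
For $v\in V_R$ and $(p,q)\in Y$, the adjoint problem has a unique solution $\psi$, and $\psi|_s\in B_2^{1/4}$.
\end{lem}
\begin{proof}
Apply (F2) with $F(t):\xi\mapsto q(t)\xi(1)$, with $\zeta(y,T)=s(T)p(ys(T))$, and with
\[
e(t;\xi,\zeta)=\int_0^1\Big(s^{-2}\,\widetilde a\,\xi_y\zeta_y-s^{-1}(\widetilde b+ys')\,\xi_y\zeta-\widetilde c\,\xi\zeta\Big)dy.
\]
Define $\psi$ by $\widetilde\psi=\zeta/s$. Then $\psi|_s\in B_2^{1/4}$ by (F2), (F3) and (F6). For $z$ as in Definition~\ref{def:adjoint}, test the equation for $\zeta$ with $\widetilde z$, integrate by parts in $t$, and return to the variable $x$. This gives
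\[
\int_0^{s(T)}p\,z(x,T)\,dx+\int_0^Tq\,z|_s\,dt=\int_\Omega\big(az_x\psi_x+(z_t-bz_x-cz)\psi\big)\,dx\,dt,
\]
and integration by parts in $x$ yields~\eqref{green}. If $\psi_0$ is the difference of two solutions, Lemma~\ref{lem:energy}, applied in the variable $y$, provides $z$ with $Lz=\psi_0$ and with zero initial and Neumann data. Then~\eqref{green} gives $\int_\Omega\psi_0^2\,dx\,dt=0$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The set $V_R$ is bounded, closed and convex in the reflexive space $H$, so some minimizing sequence $v_n$ converges weakly to a point $v\in V_R$. By Lemma~\ref{lem:state} and (F5), along a subsequence $s_n\to s$ and $U^{v_n}\to U$ uniformly, where $U$ extends the state of $v$. Hence $\J(v)=\lim\J(v_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. The trace.} Let $U\in\W(D)$ be any extension of $u$. For a.e.\ $y\in(1/2,1)$ the function $U|_{ys}=\widetilde u(y,\cdot)$ lies in $W_2^1$ and obeys the chain rule, so that~\eqref{Ut} with $\sigma=ys$ is the ordinary restriction of $u_t$. By~\eqref{pde} and Lemma~\ref{lem:trace}(ii), the functions $(au_x)_x|_{ys}$ converge weakly in $B_2^{-1/4}$, as $y\uparrow1$ outside a null set, to
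\begin{equation}\label{trace}
(au_x)_x|_s=(f-bU_x-cU)|_s+U_t|_s.
\end{equation}
All the other traces in~\eqref{gradient} lie in $L_2$, and $\psi|_s\in B_2^{1/4}$. By (F6), $d\J(v)$ is bounded on $H$.

\smallskip
\emph{Step 2. Green's formula for the difference of states.} Let $v_n=(f_n,g_n,s_n)=v+\delta v_n\in V_R$, with $0<\eps_n=\norm{\delta v_n}_H\to0$. It is enough to prove~\eqref{frechet} along some subsequence of each such sequence. By (F5) and Lemma~\ref{lem:state} we may thus assume that
\[
\delta s_n/\eps_n\to h\ \text{ in }C^1[0,T],\qquad U_n:=U^{v_n}\wto U\ \text{ in }\W(D),\qquad U=u\ \text{ in }\Omega.
\]
The residual $r_n=LU_n-f_n$ is bounded in $L_2(D)$ and vanishes for $x<s_n(t)$. The function $z_n=U_n-u\in\W(\Omega)$ satisfies
\[
Lz_n=\delta f_n+r_n,\qquad z_n(\cdot,0)=0,\qquad (az_{nx})|_0=\delta g_n.
\]
Condition~\eqref{stefan} for the two states gives
\begin{align*}
(az_{nx})|_s&=(\chi-\gamma s_n')|_{s_n}-\int_s^{s_n}(aU_{nx})_x\,dx-(\chi-\gamma s')|_s\\
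&=-\gamma|_s\,\delta s_n'+\int_s^{s_n}(G_n-U_{nt}-r_n)\,dx,
\end{align*}
where $G_n=\chi_x-\gamma_xs_n'-f_n+bU_{nx}+cU_n$.

Now let $(p,q)\in Y$ be \emph{arbitrary}, and let $\psi$ be the corresponding adjoint solution. Put $Z_n=(z_n(\cdot,T),z_n|_s)\in Y$ and take $z=z_n$ in~\eqref{green}. The residual occurs twice, with opposite signs, and each time only on the set $\omega_n=\{(x,t):s_n(t)<x<s(t)\}\subset\Omega$. We obtain
\begin{equation}\label{identity}
\begin{aligned}
\big(Z_n,(p,q)\big)_Y={}&-\int_\Omega\psi\,\delta f_n\,dx\,dt-\int_0^T\psi|_0\,\delta g_n\,dt-\int_0^T(\gamma\psi)|_s\,\delta s_n'\,dt\\
&+\int_0^T\psi|_s\int_s^{s_n}(G_n-U_{nt})\,dx\,dt+\int_{\omega_n}(\psi|_s-\psi)\,r_n\,dx\,dt.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3. Linearization and the Lipschitz bound.} By Poincar\'e's inequality on the intervals $(s_n(t),s(t))$, the last integral in~\eqref{identity} has modulus at most
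\[
\norm{\delta s_n}_{C[0,T]}\norm{\psi_x}_{L_2(\omega_n)}\norm{r_n}_{L_2(D)}.
\]
This is $o(\eps_n)$, because the measure of $\omega_n$ tends to zero. By Lemma~\ref{lem:trace}(ii), $G_n\to\chi_x-\gamma_xs'-f+bU_x+cU$ in $X$. By Lemma~\ref{lem:strip} and~\eqref{trace}, the integral containing $G_n$ therefore equals
\[
\ip{K}{\psi|_s\,\eps_nh}+o(\eps_n),\qquad\text{where }K=\big(\chi_x-\gamma_xs'-(au_x)_x\big)\big|_s.
\]
By (F6) we may replace $\eps_nh$ with $\delta s_n$. Thus
\begin{equation}\label{linear}
\begin{aligned}
\big(Z_n,(p,q)\big)_Y={}&-\int_\Omega\psi\,\delta f_n\,dx\,dt-\int_0^T\psi|_0\,\delta g_n\,dt-\int_0^T(\gamma\psi)|_s\,\delta s_n'\,dt\\
&+\ip{K}{\psi|_s\,\delta s_n}+o(\eps_n).
\end{aligned}
\end{equation}
The right-hand side is $O(\eps_n)$ for each $(p,q)\in Y$, and the subsequence does not depend on $(p,q)$. So $Z_n/\eps_n$ is weakly bounded in $Y$, and the uniform boundedness principle gives
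\begin{equation}\label{lipschitz}
\norm{Z_n}_Y=O(\eps_n).
\end{equation}

\smallskip
\emph{Step 4. Expansion of the squares.} With all functions taken at $t=T$,
\begin{align*}
\int_0^{s_n(T)}&|U_n-w|^2\,dx-\int_0^{s(T)}|u-w|^2\,dx\\
&=\int_0^{s(T)}\big(2(u-w)z_n+z_n^2\big)\,dx+\int_{s(T)}^{s_n(T)}|U_n-w|^2\,dx\\
&=2\int_0^{s(T)}(u-w)z_n\,dx+|u(s(T),T)-w(s(T))|^2\,\delta s_n(T)+o(\eps_n),
\end{align*}
by~\eqref{lipschitz}, the uniform convergence of $U_n$, and the continuity of $U$ and $w$. By Lemma~\ref{lem:strip},
\[
U_n|_{s_n}-u|_s=z_n|_s+\int_s^{s_n}U_{nx}\,dx=z_n|_s+u_x|_s\,\delta s_n+o(\eps_n)\quad\text{in }L_2.
\]
This difference is $O(\eps_n)$ in $L_2$ by~\eqref{lipschitz}, so
\[
\norm{U_n|_{s_n}-\mu}_{L_2}^2-\norm{u|_s-\mu}_{L_2}^2=2\int_0^T(u|_s-\mu)\big(z_n|_s+u_x|_s\,\delta s_n\big)\,dt+o(\eps_n).
\]
Lastly, $|s_n(T)-s_*|^2-|s(T)-s_*|^2=2(s(T)-s_*)\,\delta s_n(T)+O(\eps_n^2)$. Add the three expansions with weights $\beta_0,\beta_1,\beta_2$. The terms containing $z_n$ sum to $(Z_n,(p,q))_Y$ with $(p,q)$ given by~\eqref{pq}. Substituting~\eqref{linear}, we get $\J(v_n)-\J(v)=d\J(v)\,\delta v_n+o(\eps_n)$.
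\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By convexity of $V_R$, we have $\J(\bar v+\theta(v-\bar v))-\J(\bar v)\ge0$ for $0<\theta\le1$. Divide by $\theta$ and let $\theta\to0$.
\end{proof}

\section{Examples}\label{sec:examples}
The following examples are not needed for the proofs. They satisfy the assumptions of~\cite{AG} with $\alpha<\alpha^*<1/4$. They show that the regularity asserted in Lemmas~4 and~5 of the arXiv version of~\cite{AG} needs smoother $a$ and $b$ than is assumed there. The weak interpretations in Theorem~\ref{thm:main} therefore cannot be avoided if the whole range of data is to be covered.

\smallskip
\emph{The trace of $(au_x)_x$ need not be integrable.} Let $\kappa=1/4+\alpha^*<1/2$, $\lambda_k=2^k$ and $\rho_k=e^{i\pi/4}\lambda_k^{1/2}$. For $0\le x\le1$ and $0\le\tau\le2\pi$ put
\[
\Theta(x,\tau)=\tau+\frac{x^2}2+\eps\operatorname{Re}\sum_{k\ge1}\lambda_k^{-\kappa}e^{i\lambda_k\tau}\frac{\cosh\rho_kx}{\rho_k\sinh\rho_k}.
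\]
The $k$th term has $W_2^2(0,1)$ norm $O(\lambda_k^{1/4-\kappa})$, uniformly in $\tau$. Hence $\Theta_\tau=\Theta_{xx}$, $\Theta\in\W$, and $\phi:=\Theta(\cdot,0)\in W_2^2(0,1)$. Moreover $\Theta_x(0,\tau)=0$, and
\[
m(\tau):=\Theta_x(1,\tau)=1+\eps\sum_{k\ge1}\lambda_k^{-\kappa}\cos\lambda_k\tau
\]
is a Weierstrass function of class $C^\kappa$, with $m\ge1/2$ for small $\eps>0$. Set $t=\int_0^\tau m$, $T=2\pi$, $a(t)=1/m(\tau)$ and $u(x,t)=\Theta(x,\tau)$. Then $a\in C^\kappa$, the compatibility conditions hold, and $u$ is the state for $s\equiv1$, $\chi\equiv1$ and $b=c=\gamma=f=g=0$.

By~\eqref{trace}, $(au_x)_x|_s=\frac{d}{dt}u(1,t)$. If this were integrable, the periodic function $\Theta(1,\tau)-\tau$ would be absolutely continuous, and its $n$th Fourier coefficient would be $o(1/n)$. But at $n=\lambda_k$ that coefficient has exact order $n^{-\kappa-1/2}$, and $\kappa<1/2$. In particular, $u\notin B_{2,x,t}^{5/2+2\alpha,5/4+\alpha}(Q_T)$.

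\smallskip
\emph{The adjoint state need not lie in $\W(\Omega)$.} Let $b=b(x)$ be nowhere differentiable and H\"older continuous with exponent $1/2+2\alpha^*$. If $\psi\in\W(\Omega)$ solves~\eqref{adjoint}, then $(b\psi)_x\in L_2(\Omega)$. Near any point where the continuous function $\psi$ is nonzero, $b$ would then be absolutely continuous. So $\psi\equiv0$, which is impossible unless $p=q=0$.

\section{Conclusions}\label{sec:conclusions}
The Fr\'echet differential found in~\cite{AG} follows from a uniform $\W$ bound for the states and one application of Green's formula. The same formula supplies the Lipschitz bound~\eqref{lipschitz}, so no separate estimate for the difference of two states is required. Higher Besov regularity and compatibility conditions do not enter the argument, and the existence theorem, the differential and the optimality condition all hold under \eqref{H1}--\eqref{H3}.

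\end{document}
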